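\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\Sinf}{S^2_\infty}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\lk}{\mathrm{L}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fr}{Fr}

\title{A short route from quasigeodesic to pseudo-Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Frankel and Landry that a quasigeodesic flow on a closed hyperbolic $3$-manifold, restricted to a suitable closed invariant set, is orbit semiconjugate to a quasigeodesic pseudo-Anosov flow. The proof includes a construction of the universal circle and of its map to the sphere at infinity.
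\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The lifted orbits of a \emph{quasigeodesic} flow on a hyperbolic $3$-manifold track geodesics. The orbits of a \emph{pseudo-Anosov} flow are organized into two singular foliations, along which they converge in the future and in the past. The first property is easy to arrange: for instance, it holds for all flows transverse to a fibration \cite{Zeg93}. The second is much more restrictive. Calegari conjectured that each quasigeodesic flow on a closed hyperbolic $3$-manifold nonetheless gives rise to a pseudo-Anosov one. Frankel and Landry \cite{FL25} proved this, building on the universal circle theory of \cite{Cal06,Fra13,Fra15,Fra18}. Our purpose is to give a short proof of their theorem.

\begin{theorem}[Main Theorem; Frankel--Landry]\label{thm:main}
For each quasigeodesic flow $\Phi$ on a closed hyperbolic $3$-manifold $M$, one can find
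\begin{enumerate}
\item a flow $\Psi$ on $M$ that is both quasigeodesic and pseudo-Anosov,
\item a closed set $M_\lk\subset M$ invariant under $\Phi$, and
\item a continuous surjection $f\colon M_\lk\to M$ that is homotopic to the inclusion and carries oriented $\Phi$-orbits monotonically onto oriented $\Psi$-orbits.
\end{enumerate}
\end{theorem}

\begin{remark}
Apart from classical topology and hyperbolic geometry, we use three results:
\begin{itemize}
\item a quasigeodesic flow is uniformly quasigeodesic and has a planar flowspace;
\item a closed irreducible $3$-manifold homotopy equivalent to $M$ is homeomorphic to $M$;
\item expansive flows on closed $3$-manifolds are pseudo-Anosov.
\end{itemize}
These are stated precisely in Sections~\ref{sec:top} and~\ref{sec:flows}, and all three are also used in \cite{FL25}. There the last one supplies a Markov partition for foliations constructed by hand; here it supplies the foliations too. We assume no result proved in \cite{FL25}, and nothing about universal circles.
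\end{remark}

\subsection{Outline}
Let $P$ be the plane of lifted orbits of $\Phi$, and let $e^\pm\colon P\to\Sinf$ record their endpoints. The proof has four steps.

In Section~\ref{sec:completion} we complete $P$ in a metric that measures how far the endpoints must move along a path. The completion is a closed disc $\bP$, and $e^\pm$ extend to it because they are Lipschitz. The conclusions of this section are due to Calegari and Frankel, who start instead from a circular order on the ends of leaves. The metric is modeled on the one Mazurkiewicz used to study prime ends \cite{Maz36}; compare also \cite{Wil08} on completions of metric planes.

The components of the fibers of $e^\pm$ in $\bP$ are called \emph{sprigs}. In Section~\ref{sec:plane} we show that the linked pairs of sprigs form a plane $Q$. This plane, and the use of convex hulls and Moore's theorem to recognize it, come from \cite{FL25}. We need only a small part of the theory developed in \cite[\S\S3--7]{FL25}, and we obtain it from a winding number argument.

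In Section~\ref{sec:flow} we attach to each point of $Q$ the geodesic that it determines. The resulting copy of $Q\times\R$ has an evident flow and an evident action of $\pi_1(M)$. This replaces the strong decompositions and horizontal product structures of \cite[\S\S11--12]{FL25}. The closest precedent is the construction of Calegari and Loukidou \cite{CL26} for flows without perfect fits, which realizes the universal cover as a subset of $T^1\HH$. Our space need not embed in $T^1\HH$, so it does not inherit expansiveness from the geodesic flow.

In Section~\ref{sec:pA} we deduce expansiveness from the definition of a sprig. Two orbits that stay close in forward time are joined by connected sets on which $e^+$ varies arbitrarily little, so they have the same positive sprig. The same holds in backward time, and the two sprigs determine the orbit. This argument needs neither foliation charts nor the polygonal metric of \cite[\S14]{FL25}.

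\section{Topological background}\label{sec:top}

A \emph{continuum} is a nonempty compact connected metrizable space. In a compact metric space, any sequence of continua has a subsequence that Hausdorff converges to a continuum. A map is \emph{light} if the only continua on which it is constant are points.

\begin{theorem}[Monotone-light factorization, {\cite[Ch.~VIII]{Why42}}]\label{thm:light}
Let $g\colon Z\to Y$ be a continuous map of compact metric spaces, and let $T$ be the quotient of $Z$ whose points are the components of the fibers of $g$. Then $T$ is compact and metrizable, and the induced map $T\to Y$ is light.
\end{theorem}

We use three classical results to recognize discs and planes.

\begin{theorem}[Claytor \cite{Cla34}; see also \cite{Tho04}]\label{thm:claytor}
A locally connected continuum with no cut point embeds in $S^2$ if it contains no homeomorphic copy of the graphs $K_5$ and $K_{3,3}$.
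\end{theorem}

\begin{theorem}[Moore \cite{Moo18}; see {\cite[Ch.~VI]{New51}}]\label{thm:ulc}
Let $U\subset S^2$ be a simply connected domain that is uniformly locally connected: for each $\epsilon>0$ there is $\delta>0$ such that any two points of $U$ at distance less than $\delta$ lie in a connected subset of $U$ of diameter less than $\epsilon$. Then the frontier of $U$ is empty, a point, or a Jordan curve.
\end{theorem}

\begin{theorem}[Moore \cite{Moo25}]\label{thm:moore}
If $\R^2$ is partitioned into nonseparating continua and the quotient map is closed, then the quotient is homeomorphic to $\R^2$.
\end{theorem}

To recognize $M$ we use the following, which is also a consequence of geometrization and Mostow rigidity.

\begin{theorem}[Gabai--Meyerhoff--Thurston \cite{GMT03}]\label{thm:gmt}
A homotopy equivalence from a closed irreducible $3$-manifold to a closed hyperbolic $3$-manifold is homotopic to a homeomorphism.
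\end{theorem}

\section{Quasigeodesic, pseudo-Anosov, and expansive flows}\label{sec:flows}

Flows are continuous actions of $\R$ with no stationary points, written $x\cdot t$. Fix a quasigeodesic flow $\Phi$ on a closed hyperbolic $3$-manifold $M=\Gamma\backslash\HH$. Thus for each $x\in\HH$, the lifted orbit $t\mapsto x\cdot t$ is a quasi-isometric embedding of $\R$. We call these lifted orbits \emph{flowlines}.

We view $\HH$ as the open unit ball in $\R^3$, with boundary $\Sinf$ and hyperbolic metric $d$. We write $D(z,\epsilon)$ for an open Euclidean ball in $\R^3$. Recall that every $\Gamma$-orbit in $\Sinf$ is dense.

\subsection{The flowspace}
Let $P$ be the space of flowlines, let $\nu\colon\HH\to P$ be the quotient map, and write $\ell_p=\nu^{-1}(p)$. Let $e^+(p)\neq e^-(p)$ be the forward and backward endpoints of $\ell_p$ in $\Sinf$. The maps $e^\pm$ are $\Gamma$-equivariant.

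\begin{theorem}[Calegari {\cite[Lemma~3.10, Theorem~3.12, Lemma~4.3]{Cal06}}]\label{thm:calegari}
The flowlines are quasigeodesics with uniform constants, $P$ is homeomorphic to $\R^2$, the map $\nu$ has a continuous section, and $e^\pm\colon P\to\Sinf$ are continuous.
\end{theorem}

For flows that are merely continuous, the plane and the section come from \cite{MZ37}; see \cite[\S3]{Fra18}. By the Morse lemma there is a constant $C$ such that every flowline, and every half of a flowline, is within Hausdorff distance $C$ of the geodesic or ray with the same endpoints. We record what this means in Euclidean terms.

\begin{lemma}\label{lem:euclid}\leavevmode
\begin{enumerate}
\item Given $z\in\Sinf$ and $\epsilon>0$, there is $\delta\in(0,\epsilon)$ such that each flowline meeting $D(z,\delta)$ has an endpoint in $D(z,\epsilon)$, and each flowline with both endpoints in $D(z,\delta)$ lies in $D(z,\epsilon)$.
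\item The Euclidean diameter of $\ell_p$ tends to $0$ as $p$ leaves compact subsets of $P$.
\item As $t\to\pm\infty$, we have $x\cdot t\to e^\pm(\nu(x))$ in the Euclidean metric, uniformly for $x$ in a compact set.
\end{enumerate}
\end{lemma}

\begin{proof}
Hyperbolic balls of radius $C$ near $\Sinf$ have small Euclidean diameter, so (1) follows from the same statement for geodesics. The image under $\nu$ of a closed hyperbolic ball is compact. Hence, as $p$ leaves compact sets, $\ell_p$ and its geodesic recede from the origin, which gives (2). For (3), the point $x\cdot t$ is within $C$ of the ray from $x$ to $e^\pm(\nu(x))$, and $d(x,x\cdot t)\to\infty$ uniformly.
\end{proof}

\subsection{Pseudo-Anosov and expansive flows}
As in \cite{FL25}, a flow on $M$ is \emph{pseudo-Anosov} if it has a Markov partition and a transverse pair of $2$-dimensional singular foliations whose leaves are unions of orbits. Orbits in one leaf of the first, \emph{weak stable}, foliation are required to be forward asymptotic up to reparametrization. Those in one leaf of the second, \emph{weak unstable}, foliation are required to be backward asymptotic.

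A flow on $M$ is \emph{expansive} \cite{BW72} if for each $\epsilon>0$ there is $\delta>0$ with the following property. If $x,y\in M$, if $\tau\colon\R\to\R$ is continuous with $\tau(0)=0$, and if $d(x\cdot t,y\cdot\tau(t))<\delta$ for all $t$, then $y=x\cdot s$ for some $|s|<\epsilon$.

\begin{theorem}\label{thm:expansive}
An expansive flow without stationary points on a closed $3$-manifold is pseudo-Anosov.
\end{theorem}

The foliations are due to Inaba--Matsumoto, Oka, and Paternain \cite{IM90,Oka90,Pat93}, and the Markov partition to Brunella and Iakovoglou \cite{Bru95,Iak25}. See also \cite[Ch.~1]{BM25}.

\section{Completing the flowspace}\label{sec:completion}

In this section we give a direct proof of the following known theorem. The disc was constructed in \cite{Cal06,Fra13}, and the extension satisfying (1) in \cite{Fra15}. Item (2) comes from \cite[Lemma~4.8]{Cal06}, and (3) is \cite[Lemma~5.6]{Fra18}. Later sections use only the statement.

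\begin{theorem}[Calegari, Frankel]\label{thm:disc}
The plane $P$ is the interior of a closed disc $\bP=P\sqcup S$ to which the action of $\Gamma$ and the maps $e^\pm$ extend continuously. Call the components of the fibers of $e^+\colon\bP\to\Sinf$ \emph{positive sprigs}, and those of $e^-$ \emph{negative sprigs}. Then:
\begin{enumerate}
\item $e^+(p)=e^-(p)$ if and only if $p\in S$;
\item every sprig meets $S$;
\item a positive sprig and a negative sprig share at most one point of $S$.
\end{enumerate}
\end{theorem}

\subsection{The metric}
Choose a metric on the sphere $P\cup\{\infty\}$, and give
\[ Y=(P\cup\{\infty\})\times\Sinf\times\Sinf \]
the maximum of this metric and the Euclidean metrics on the other two factors. Define $j\colon P\to Y$ by $j(p)=(p,e^+(p),e^-(p))$, and set
\[ \rho(p,p')=\inf\{\diam j(\alpha)\mid \alpha \text{ is a path in $P$ from $p$ to $p'$}\}. \]
This is a metric. It induces the topology of $P$, since $j$ is an embedding and $P$ is locally path connected. Let $\bP$ be the completion of $(P,\rho)$, and let $S=\bP-P$.

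Each element of $\Gamma$ is uniformly continuous on the compact space $Y$, and hence on $(P,\rho)$. So the action extends to $\bP$. The $1$-Lipschitz map $j$ also extends, giving equivariant maps $e^\pm\colon\bP\to\Sinf$.

A $\rho$-Cauchy sequence either converges in $P$ or leaves every compact subset of $P$. Thus $S$ is the closed set on which the first coordinate of $j$ is $\infty$. Lemma~\ref{lem:euclid}(2) now gives Theorem~\ref{thm:disc}(1).

\begin{lemma}\label{lem:peano}
The space $\bP$ is a locally connected continuum. If $U\subset\bP$ is open and connected, then $U\cap P$ is path connected.
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$. Choose a compact set $A\subset P$ containing $\nu(\{|x|\le1-\epsilon\})$, so large that for each $p\in P-A$ the point $p$ is within $\epsilon$ of $\infty$ and $\ell_p$ has Euclidean diameter less than $\epsilon$.

Given $p\in P-A$, pick $x\in\ell_p$ and move radially toward the origin until first reaching $\nu^{-1}(A)$. This segment has Euclidean length less than $\epsilon$. Along its projection to $P$, the first coordinate of $j$ stays within $\epsilon$ of $\infty$, and the other two stay within $2\epsilon$ of $x$. So $\rho(p,A)\le4\epsilon$. Hence $(P,\rho)$ is totally bounded and $\bP$ is compact. It is connected because $P$ is dense.

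Next let $U$ be the open ball of radius $r$ about $a\in\bP$, and let $p,p'\in U\cap P$. We can choose $r'<r$ and $p_0\in P$ with $\rho(a,p_0)<r-r'$ and $\rho(p_0,p),\rho(p_0,p')<r'$. Join $p_0$ to $p$ and to $p'$ by paths whose $j$-images have diameter less than $r'$. These paths stay within $\rho$-distance $r'$ of $p_0$, so they lie in $U$. Thus $U\cap P$ is path connected, and $U$ is connected by density.

In a general connected open set $U$, any two points are joined by a finite chain of balls in $U$. Consecutive balls share a point of $P$, and the last statement follows.
\end{proof}

\begin{lemma}\label{lem:isdisc}
The space $\bP$ is a closed disc with boundary $S$.
\end{lemma}

\begin{proof}
There is no cut point $a$, since $P-\{a\}$ is connected and dense in $\bP-\{a\}$.

Suppose that $\bP$ contains a copy of $K_5$ or $K_{3,3}$. Cut it into small closed stars about the vertices $v$ and closed middle arcs of the edges $vw$. Thicken these pieces to connected open sets $U_v$ and $U_{vw}$ that meet only when the pieces do. Choose a point of $P$ in each $U_v\cap U_{vw}$. By Lemma~\ref{lem:peano}, the chosen points in $U_v$ lie on a polygonal tree in $U_v\cap P$, and those in $U_{vw}$ are joined by a polygonal arc in $U_{vw}\cap P$. Shorten this arc so that it joins the trees of $v$ and $w$ and meets them only at its ends. Contracting the trees shows that our graph is planar, which is false.

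By Theorem~\ref{thm:claytor} we may therefore regard $\bP$ as a subset of $S^2$. By invariance of domain, $P$ is a simply connected domain with frontier $S$. Points of $P$ at $\rho$-distance less than $\epsilon$ are joined in $P$ by a path of $\rho$-diameter less than $\epsilon$. Since $\rho$ and the spherical metric are uniformly equivalent on the compact set $\bP$, the domain $P$ is uniformly locally connected.

The set $S$ is nonempty because $P$ is not compact, and is not a point because $e^+(S)$ is $\Gamma$-invariant. So it is a Jordan curve by Theorem~\ref{thm:ulc}, and the Schoenflies theorem finishes the proof.
\end{proof}

\subsection{Sprigs}
The first of the two remaining arguments is essentially Calegari's.

\begin{proof}[Proof of Theorem~\ref{thm:disc}(2)]
By symmetry, it suffices to rule out a component $K$ of $Z=(e^+)^{-1}(z)$ that lies in $P$. Such a $K$ lies in the open set $O=P-(e^-)^{-1}(z)$. As $K$ is a component of the compact set $Z$, some open and closed subset of $Z$ contains $K$ and lies in $O$. A small open neighborhood $U$ of this subset in $\bP$ has $\overline U\subset O$, and its frontier $\Fr U$ misses $Z$. Thus the compact set $e^-(\overline U)\cup e^+(\Fr U)$ misses some $D(z,\epsilon)$.

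Take $\delta$ from Lemma~\ref{lem:euclid}(1) and put $V=\HH\cap D(z,\delta)$. The connected set $\nu(V)$ meets $K$ and misses $\Fr U$, so it lies in $U$. But $e^-(P)$ is dense in $\Sinf$, so some $p\in P$ has $e^-(p)\in D(z,\delta)$. Then $\ell_p$ meets $V$, so $p\in U$. This contradicts the choice of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}(3)]
Suppose that a positive sprig $K$ and a negative sprig $L$ both contain $a,b\in S$. By (1), $e^+(K)$ and $e^-(L)$ are the same point $z$. Fix $\epsilon>0$ and take $\delta$ from Lemma~\ref{lem:euclid}(1). The Euclidean convex set $V=\HH\cap D(z,\delta)$ is then the union of the two open sets
\[ V^\pm=\{x\in V\mid e^\pm(\nu(x))\in D(z,\epsilon)\}. \]
Let $U^+$ be the component of $(e^+)^{-1}(D(z,\delta))$ containing $K$, and let $U^-$ be the component of $(e^-)^{-1}(D(z,\delta))$ containing $L$. These are open in $\bP$. If $p,p'\in P$ are close enough to $a,b$ respectively, then they lie in $U^+\cap U^-$, and $\ell_p,\ell_{p'}\subset V^+\cap V^-$ by Lemma~\ref{lem:euclid}(1).

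Join $p$ to $p'$ by a path in $U^+\cap P$, using Lemma~\ref{lem:peano}. Lift it to $\HH$ and flow it far forward. By Lemma~\ref{lem:euclid}(3), the result is a path in $V^+$ from $\ell_p$ to $\ell_{p'}$. Using $U^-$ and flowing backward gives such a path in $V^-$. The Mayer--Vietoris sequence
\[ 0=H_1(V)\to H_0(V^+\cap V^-)\to H_0(V^+)\oplus H_0(V^-) \]
now shows that $\ell_p$ and $\ell_{p'}$ are joined by a path in $V^+\cap V^-$. Its projection to $P$ lies in
\[ W_\epsilon=\{w\in P\mid e^+(w),e^-(w)\in D(z,\epsilon)\}. \]
Letting $p\to a$ and $p'\to b$, we get $\rho(a,b)\le\diam j(W_\epsilon)$.

As $\epsilon\to0$, the sets $W_\epsilon$ leave every compact subset of $P$, since $e^+\neq e^-$ on $P$. So $j(W_\epsilon)$ shrinks to $(\infty,z,z)$, and $a=b$.
\end{proof}

\section{The straightened flowspace}\label{sec:plane}

Let $T^\pm$ be the spaces of positive and negative sprigs, with quotient maps $k^\pm\colon\bP\to T^\pm$. The group $\Gamma$ acts on them by homeomorphisms. By Theorem~\ref{thm:light} they are compact and metrizable, and the induced maps
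\[ e^\pm\colon T^\pm\to\Sinf \]
are light.

\subsection{Hulls}
Identify $\bP$ with the closed unit disc in $\R^2$. For a sprig $K$, put $\partial K=K\cap S$ and let $H(K)$ be the Euclidean convex hull of $\partial K$. Both sets are compact and nonempty.

\begin{lemma}\label{lem:hulls}
Let $K$ and $L$ be sprigs of any signs. Then $H(K)$ and $H(L)$ are disjoint if and only if $\partial K$ and $\partial L$ lie in disjoint closed arcs of $S$. This is the case whenever $K$ and $L$ are disjoint.
\end{lemma}

\begin{proof}
Disjoint compact convex sets are strictly separated by a line, and disjoint closed arcs have disjoint hulls. This gives the first statement.

If $K\cap L=\emptyset$, then any two points of $\partial L$ are joined by a path in $\bP-K$. They cannot separate $\partial K$ in $S$, as the path would then separate $K$. So $\partial L$ lies in a single component of $S-\partial K$, which gives the second statement.
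\end{proof}

\begin{lemma}\label{lem:fill}
Each $x\in\bP$ lies in the hull of a unique positive sprig $\eta^+(x)$ and of a unique negative sprig $\eta^-(x)$. The maps $\eta^\pm\colon\bP\to T^\pm$ are continuous and agree with $k^\pm$ on $S$.
\end{lemma}

\begin{proof}
We treat positive sprigs. Uniqueness follows from Lemma~\ref{lem:hulls}, and each $s\in S$ lies in $H(k^+(s))$. We will twice use the following observation: if $J\subset S$ is open, then $\{K\in T^+\mid\partial K\subset J\}$ is open, being the complement of the compact set $k^+(S-J)$.

Suppose that an interior point $x$ lies in no hull. Then the open sets
\[ O_u=\{p\in\bP\mid\langle u,s-x\rangle>0\text{ for all }s\in\partial k^+(p)\},\qquad u\in\R^2, \]
cover $\bP$. Take a partition of unity $\{\phi_i\}$ subordinate to a finite subcover $\{O_{u_i}\}$, and put $v=\sum\phi_iu_i\colon\bP\to\R^2$. Then
\[ \langle v(p),s-x\rangle>0\quad\text{for all }p\in\bP\text{ and }s\in\partial k^+(p). \]
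Since every sprig meets $S$, the map $v$ vanishes nowhere on the disc. On the other hand $\langle v(s),s-x\rangle>0$ for $s\in S$, so $v|_S$ has winding number $1$ about the origin. This contradiction proves existence.

Finally, if $x\notin H(K)$, a line strictly separates $x$ from $\partial K$. The same line separates $x'$ from $\partial K'$ for all $(x',K')$ near $(x,K)$. So $\eta^+$ has closed graph, and it is continuous because $T^+$ is compact.
\end{proof}

The existence argument is a version of the usual partition of unity proof of Kakutani's fixed point theorem.

\subsection{The plane of linked pairs}
Consider the two maps $k=(k^+,k^-)$ and $\eta=(\eta^+,\eta^-)$ from $\bP$ to $T^+\times T^-$. Define
\begin{align*}
\bQ&=\eta(\bP)=\{(K,L)\in T^+\times T^-\mid H(K)\cap H(L)\neq\emptyset\},\\
Q&=\{(K,L)\in\bQ\mid e^+(K)\neq e^-(L)\},\\
P_\lk&=P\cap k^{-1}(\bQ).
\end{align*}
The set $\bQ$ is compact. It is $\Gamma$-invariant, because Lemma~\ref{lem:hulls} describes it in terms of arcs of $S$. Hence $Q$ is invariant. Since $k$ is equivariant, $P_\lk$ is a closed invariant subset of $P$.

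\begin{proposition}\label{prop:plane}
The space $Q$ is a plane, and $k(P_\lk)=Q$.
\end{proposition}

\begin{proof}
Sprigs whose hulls meet must themselves meet, so $\bQ\subset k(\bP)$. By Theorem~\ref{thm:disc}(1), the points $e^+(K)$ and $e^-(L)$ differ for $(K,L)\in k(P)$, and agree for $(K,L)\in k(S)=\eta(S)$. Therefore
\[ Q=\bQ\cap k(P)=\bQ-\eta(S), \]
and in particular $k(P_\lk)=Q$.

Partition $\R^2$ into the fibers of $\eta$ and the points outside $\bP$. The fibers are the compact convex sets $H(K)\cap H(L)$. The saturation of a closed set $A$ is the closed set $A\cup\eta^{-1}(\eta(A\cap\bP))$. So the quotient is a plane by Theorem~\ref{thm:moore}. By compactness, the image of $\bP$ in this plane is identified with $\bQ$.

Theorem~\ref{thm:disc}(3) says that $\eta|_S=k|_S$ is injective, so $\eta(S)$ is a Jordan curve. Its complement is the disjoint union of $Q$ and the image of $\R^2-\bP$. Both sets are open, since their preimages are, and the second is connected. Thus $Q$ is the other complementary component of the curve. It has compact closure, so it is an open disc.
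\end{proof}

\section{The straightened flow}\label{sec:flow}

\subsection{Constructing the flow}
For $q=(K,L)\in Q$, let $\gamma_q\colon\R\to\HH$ be the unit speed geodesic from $e^-(L)$ to $e^+(K)$, normalized so that $\gamma_q(0)$ is its closest point to the origin. Define
\[ X=\{(q,y)\in Q\times\HH\mid y\in\gamma_q(\R)\}. \]
The map $(q,t)\mapsto(q,\gamma_q(t))$ is a homeomorphism $Q\times\R\to X$, so $X\cong\R^3$. The group $\Gamma$ acts diagonally on $X$ and commutes with the flow
\[ (q,\gamma_q(s))\cdot t=(q,\gamma_q(s+t)). \]
Let $r\colon X\to\HH$ be the equivariant map $r(q,y)=y$.

\begin{proposition}\label{prop:flow}
There is a $\Gamma$-equivariant homeomorphism $h\colon X\to\HH$. It carries the flow on $X$ to the lift of a quasigeodesic flow $\Psi$ on $M$.
\end{proposition}

\begin{proof}
If $A\subset\HH$ is compact, then the endpoint pairs of geodesics meeting $A$ form a compact subset of $\Sinf\times\Sinf$ that misses the diagonal. Its preimage in $\bQ$ is a compact subset of $Q$. It follows that $r$ is proper.

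The action of $\Gamma$ on $\HH$ is free, properly discontinuous, and cocompact, so the same is true of the action on $X$. Thus $\Gamma\backslash X$ is a closed $3$-manifold. It is aspherical and irreducible, being covered by $\R^3$. The map $\Gamma\backslash X\to M$ induced by $r$ is an isomorphism on fundamental groups, and hence a homotopy equivalence. By Theorem~\ref{thm:gmt} it is homotopic to a homeomorphism. Lifting the homotopy, starting from $r$, gives $h$.

By cocompactness, $d(h(\xi),r(\xi))$ is bounded over $\xi\in X$ by a constant $c$. Since $r$ takes orbits to unit speed geodesics, $d(h(\xi),h(\xi\cdot t))$ differs from $|t|$ by at most $2c$. So the induced flow $\Psi$ is quasigeodesic, and in particular has no stationary points.
\end{proof}

\subsection{Constructing the semiconjugacy}
Let $\tM_\lk=\nu^{-1}(P_\lk)$ and $M_\lk=\Gamma\backslash\tM_\lk$. Then $M_\lk$ is a closed $\Phi$-invariant subset of $M$. We map each flowline to its geodesic by an averaged nearest point projection. This is a standard device, used in \cite{Gro00} and in \cite[\S10]{FL25}.

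\begin{proposition}\label{prop:semi}
There is a continuous equivariant surjection $F\colon\tM_\lk\to X$ that takes each flowline onto an orbit by an orientation-preserving homeomorphism.
\end{proposition}

\begin{proof}
For $x\in\tM_\lk$ put $q(x)=k(\nu(x))\in Q$. The geodesic $\gamma_{q(x)}$ has the same endpoints as the flowline through $x$. Let $\gamma_{q(x)}(u(x))$ be its closest point to $x$, which is within $C$ of $x$. The function $u$ is continuous, and $u(x\cdot t)\to\pm\infty$ as $t\to\pm\infty$.

By Theorem~\ref{thm:calegari} there is $t_0>0$ such that $d(x,x\cdot t)>2C$ for all $x$ and all $t\ge t_0$. So $u(x\cdot t)-u(x)$ never vanishes for $t\ge t_0$, and is therefore positive there. Set
\[ \bar u(x)=\frac1{t_0}\int_0^{t_0}u(x\cdot t)\,dt,\qquad F(x)=\bigl(q(x),\gamma_{q(x)}(\bar u(x))\bigr). \]
The map $F$ is continuous. It is equivariant because each $g\in\Gamma$ takes $\gamma_q$ to $\gamma_{gq}$ by a translation of the parameter, and translations commute with averaging. Moreover,
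\[ \frac{d}{ds}\bar u(x\cdot s)=\frac{u(x\cdot(s+t_0))-u(x\cdot s)}{t_0}>0, \]
and $\bar u(x\cdot s)\to\pm\infty$ as $s\to\pm\infty$. So $F$ takes the flowline through $x$ homeomorphically onto the orbit over $q(x)$, preserving orientation. It is surjective because $k(P_\lk)=Q$.
\end{proof}

\section{The straightened flow is pseudo-Anosov}\label{sec:pA}

For $\xi=((K,L),y)\in X$, write $\kappa^+(\xi)=K$ and $\kappa^-(\xi)=L$, and put $e^\pm(\xi)=e^\pm(\kappa^\pm(\xi))$. By construction, two points of $X$ lie on the same orbit exactly when both $\kappa^+$ and $\kappa^-$ agree on them. We use $h$ to regard $X$ as the universal cover of $M$, and to transfer the hyperbolic metric to it.

\subsection{Expansiveness}

\begin{lemma}\label{lem:key}
There is $\delta_0>0$ with the following property. Let $\xi,\xi'\in X$, and let $B_t$ be the closed ball of radius $\delta_0$ about $\xi\cdot t$. If the orbit of $\xi'$ meets $B_t$ for all $t\ge0$, then $\kappa^+(\xi)=\kappa^+(\xi')$. If it meets $B_t$ for all $t\le0$, then $\kappa^-(\xi)=\kappa^-(\xi')$.
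\end{lemma}

\begin{proof}
For $\xi=(q,y)$, the hyperbolic plane through $y$ orthogonal to $\gamma_q$ divides $\Sinf$ into two open discs $\Delta^\pm(\xi)\ni e^\pm(\xi)$. The pairs $(\xi,\zeta)$ with $e^+(\zeta)\in\Delta^+(\xi)$ and $e^-(\zeta)\in\Delta^-(\xi)$ form an open $\Gamma$-invariant neighborhood of the diagonal in $X\times X$. By cocompactness, there is $\delta_0>0$ such that it contains all pairs at distance at most $\delta_0$.

Suppose that the orbit of $\xi'$ meets $B_t$ for all $t\ge0$. Then each $\kappa^+(B_t)$ is a continuum in $T^+$ containing both $\kappa^+(\xi)$ and $\kappa^+(\xi')$. Its image under $e^+$ lies in the disc $\Delta^+(\xi\cdot t)$, which shrinks to $e^+(\xi)$ as $t\to\infty$. A Hausdorff limit along some sequence $t\to\infty$ is therefore a continuum that contains $\kappa^+(\xi)$ and $\kappa^+(\xi')$, and on which $e^+$ is constant. Since $e^+\colon T^+\to\Sinf$ is light, this continuum is a point. The argument for $\kappa^-$ is symmetric.
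\end{proof}

\begin{proposition}\label{prop:expansive}
The flow $\Psi$ is expansive.
\end{proposition}

\begin{proof}
Fix $\epsilon>0$. By cocompactness $r$ is uniformly continuous. Choose $\delta>0$, less than both $\delta_0$ and the injectivity radius of $M$, so that $r$ takes points at distance less than $\delta$ to points at distance less than $\epsilon$.

Suppose that $x,y\in M$ and $\tau$ are as in the definition of expansiveness. Choose lifts $\xi,\xi'\in X$ of $x,y$ at distance less than $\delta$. The distance from $\xi\cdot t$ to $\xi'\cdot\tau(t)$ is continuous in $t$. Whenever it is at most $\delta$, it equals the corresponding distance in $M$, which is less than $\delta$. So it is less than $\delta$ for all $t$.

By Lemma~\ref{lem:key}, $\xi'=\xi\cdot s$ for some $s$. Then $y=x\cdot s$, and $|s|=d(r(\xi),r(\xi'))<\epsilon$.
\end{proof}

\subsection{Exponential contraction}
Frankel and Landry also verify a property, called (PA2) in \cite{FL25}, that is not part of their definition of a pseudo-Anosov flow. We include it for completeness; the proof of Theorem~\ref{thm:main} does not use it.

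\begin{proposition}
The lifted weak stable foliation is refined by a $1$-dimensional singular foliation, invariant under $\Gamma$ and the flow, each leaf of which meets every orbit in its weak leaf. There are constants $a,c>0$ and a $\Gamma$-invariant metric $d_R$ inducing the topology of $X$ such that
\[ d_R(\xi\cdot t,\xi'\cdot t)\le a\exp(-t)\,d_R(\xi,\xi')\quad\text{for }t\ge0 \]
whenever $\xi,\xi'$ lie in one such leaf and $d_R(\xi,\xi')\le c$. The same holds for the weak unstable foliation, with time reversed.
\end{proposition}

\begin{proof}
Let $R\colon X\to T^1\HH$ send $(q,y)$ to the unit tangent vector of $\gamma_q$ at $y$. Using the Sasaki metric, let $d_R(\xi,\xi')$ be the infimum of $\diam R(\alpha)$ over paths $\alpha$ from $\xi$ to $\xi'$. The map $R$ is light because $e^\pm\colon T^\pm\to\Sinf$ are. Taking Hausdorff limits, we see that $\diam R(\alpha)$ is bounded away from $0$ on paths in a given closed ball from its center to its boundary. So $d_R$ is a metric inducing the topology.

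Points sufficiently close in a weak stable leaf have forward orbits that remain close up to reparametrization \cite[\S1.1]{BM25}. By Lemma~\ref{lem:key}, $\kappa^+$ is therefore constant on each lifted weak stable leaf. Slice such a leaf by the $r$-preimages of horospheres centered at its forward endpoint. In the coordinates $X\cong Q\times\R$ given by Busemann functions the slices are horizontal, so they form the required foliation.

Any two points $L\neq L'$ of $T^-$ are separated by a third. Indeed, a segment from $H(L)$ to $H(L')$ meets a third negative hull. The complementary components of that hull in $\bP$ are convex, so it separates $H(L)$ from $H(L')$. Hence $T^-$ contains no circle. An arc $\sigma$ from $\xi$ to $\xi'$ in a slice maps injectively to $T^-$. It follows that $\kappa^-(\sigma)\subset\kappa^-(\alpha)$, and so $e^-(\sigma)\subset e^-(\alpha)$, for every path $\alpha$ from $\xi$ to $\xi'$.

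Take upper half-space coordinates with $e^+(\xi)=\infty$ and $r(\xi)=(0,0,1)$. Near $R(\xi)$, the backward endpoint is a Lipschitz function of the vector. So if $d_R(\xi,\xi')$ is below a universal constant, the Euclidean diameter of $e^-(\sigma)$ is at most a universal multiple of $d_R(\xi,\xi')$. The estimate follows, since $R(\sigma\cdot t)$ consists of the upward unit vectors at height $\exp(t)$ over $e^-(\sigma)$. The unstable case is symmetric.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The flow $\Psi$ is quasigeodesic by Proposition~\ref{prop:flow}. It is expansive by Proposition~\ref{prop:expansive}, and hence pseudo-Anosov by Theorem~\ref{thm:expansive}.

The set $M_\lk$ is closed and $\Phi$-invariant. By Proposition~\ref{prop:semi}, the equivariant map $h\circ F\colon\tM_\lk\to\HH$ descends to a continuous surjection $f\colon M_\lk\to M$ that carries oriented $\Phi$-orbits monotonically onto oriented $\Psi$-orbits. Moving at constant speed along the geodesic segment from $x$ to $h(F(x))$ defines an equivariant homotopy, which descends to a homotopy from the inclusion to $f$.
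\end{proof}

\begin{thebibliography}{GMT03}

\bibitem[BM25]{BM25} T. Barthelm\'e and K. Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.

\bibitem[BW72]{BW72} R. Bowen and P. Walters, \emph{Expansive one-parameter flows}, J. Differential Equations 12 (1972), 180--193.

\bibitem[Bru95]{Bru95} M. Brunella, \emph{Surfaces of section for expansive flows on three-manifolds}, J. Math. Soc. Japan 47 (1995), 491--501.

\bibitem[Cal06]{Cal06} D. Calegari, \emph{Universal circles for quasigeodesic flows}, Geom. Topol. 10 (2006), 2271--2298.

\bibitem[CL26]{CL26} D. Calegari and I. Loukidou, \emph{CaTherine wheels}, arXiv:2604.24619.

\bibitem[Cla34]{Cla34} S. Claytor, \emph{Topological immersion of Peanian continua in a spherical surface}, Ann. of Math. 35 (1934), 809--835.

\bibitem[Fra13]{Fra13} S. Frankel, \emph{Quasigeodesic flows and M\"obius-like groups}, J. Differential Geom. 93 (2013), 401--429.

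\bibitem[Fra15]{Fra15} S. Frankel, \emph{Quasigeodesic flows and sphere-filling curves}, Geom. Topol. 19 (2015), 1249--1262.

\bibitem[Fra18]{Fra18} S. Frankel, \emph{Coarse hyperbolicity and closed orbits for quasigeodesic flows}, Ann. of Math. 188 (2018), 1--48.

\bibitem[FL25]{FL25} S. Frankel and M. Landry, \emph{From quasigeodesic to pseudo-Anosov flows}, arXiv:2510.02217.

\bibitem[GMT03]{GMT03} D. Gabai, G. R. Meyerhoff, and N. Thurston, \emph{Homotopy hyperbolic $3$-manifolds are hyperbolic}, Ann. of Math. 157 (2003), 335--431.

\bibitem[Gro00]{Gro00} M. Gromov, \emph{Three remarks on geodesic dynamics and fundamental group}, Enseign. Math. 46 (2000), 391--402.

\bibitem[Iak25]{Iak25} I. Iakovoglou, \emph{Markov partitions for non-transitive expansive flows}, C. R. Math. 363 (2025), 437--444.

\bibitem[IM90]{IM90} T. Inaba and S. Matsumoto, \emph{Nonsingular expansive flows on $3$-manifolds and foliations with circle prong singularities}, Japan. J. Math. 16 (1990), 329--340.

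\bibitem[Maz36]{Maz36} S. Mazurkiewicz, \emph{\"Uber die Definition der Primenden}, Fund. Math. 26 (1936), 272--279.

\bibitem[MZ37]{MZ37} D. Montgomery and L. Zippin, \emph{Translation groups of three-space}, Amer. J. Math. 59 (1937), 121--128.

\bibitem[Moo18]{Moo18} R. L. Moore, \emph{A characterization of Jordan regions by properties having no reference to their boundaries}, Proc. Nat. Acad. Sci. U.S.A. 4 (1918), 364--370.

\bibitem[Moo25]{Moo25} R. L. Moore, \emph{Concerning upper semi-continuous collections of continua}, Trans. Amer. Math. Soc. 27 (1925), 416--428.

\bibitem[New51]{New51} M. H. A. Newman, \emph{Elements of the topology of plane sets of points}, 2nd ed., Cambridge University Press, 1951.

\bibitem[Oka90]{Oka90} M. Oka, \emph{Singular foliations on cross-sections of expansive flows on $3$-manifolds}, Osaka J. Math. 27 (1990), 863--883.

\bibitem[Pat93]{Pat93} M. Paternain, \emph{Expansive flows and the fundamental group}, Bol. Soc. Brasil. Mat. 24 (1993), 179--199.

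\bibitem[Tho04]{Tho04} C. Thomassen, \emph{The locally connected compact metric spaces embeddable in the plane}, Combinatorica 24 (2004), 699--718.

\bibitem[Why42]{Why42} G. T. Whyburn, \emph{Analytic topology}, Amer. Math. Soc. Colloq. Publ. 28, 1942.

\bibitem[Wil08]{Wil08} K. Wildrick, \emph{Quasisymmetric parametrizations of two-dimensional metric planes}, Proc. London Math. Soc. 97 (2008), 783--812.

\bibitem[Zeg93]{Zeg93} A. Zeghib, \emph{Sur les feuilletages g\'eod\'esiques continus des vari\'et\'es hyperboliques}, Invent. Math. 114 (1993), 193--206.

\end{thebibliography}

\end{document}
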